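\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Boundary conditions and the singular boundary resistance of superfluid $^4$He}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate how the singular thermal boundary resistance $R_b$ of $^4$He below $T_\lambda$ depends on the wall. Measurements gave an exponent near 0.18 instead of 0.23, or else about half the predicted amplitude, and the Dirichlet condition on the order parameter has been suspected. At leading order in Model F we prove that a positive extrapolation length can only {\it raise} the exponent, and we bound the loss of amplitude at flat and at rough walls. To all orders, the only relevant perturbation of the Dirichlet wall is the ordinary Kapitza conductance $1/R_K$. We derive the complete one-loop correction to $R_b$ for the symmetric model. It shows that this conductance lowers both the exponent and the amplitude, but by a fraction less than $0.6\,R_b/R_K$ for couplings typical of helium. The results point to the truncation of the perturbation series, rather than to the boundary conditions, as the source of the discrepancy.
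\end{abstract}

\maketitle

Every continuum theory of a confined liquid has to replace the real wall by a few boundary conditions (BC). Near a critical point this replacement can be tested, because the influence of the wall extends over the large correlation length $\xi$. When such a test fails, one needs to know whether any other admissible BC would have done better. Heat transport from a solid into $^4$He just below the superfluid transition is a case where this question can be studied in detail.

Heat enters the superfluid by diffusion and is converted into counterflow over a distance of order $\xi$ \cite{La41,GS76}. The resulting resistance $R_b$ adds to the Kapitza resistance $R_K$ and diverges as $t=1-T/T_\lambda$ vanishes \cite{DAS87}. The renormalization-group (RG) result of Frank and Dohm (FD) \cite{FD} for the total resistance $R$ can be written as
\begin{equation}
-t\,\frac{dR}{dt}=K\,\frac{\xi}{2\lambda}\propto t^{-x_b}.
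\label{eq:K}
\end{equation}
Here $\xi$ and the thermal conductivity $\lambda$ are taken at the reduced temperature $2t$ above $T_\lambda$, the amplitude $K$ is nearly constant, and $x_b=0.232$. FD assumed Dirichlet BC (DBC), {\it i.e.}, that the order parameter $\psi$ vanishes at the wall.

For $10^{-7}\le t\le10^{-4}$, Kuehn {\it et al.} \cite{Ku02} measured an exponent near 0.185. Their data for three polished cells could also be fitted by multiplying $K$ by $C_0\simeq0.535$. They asked whether different BC would remove the discrepancy. General BC had been considered by Grabinski and Liu within the phenomenological $\Psi$ theory \cite{GL89}. Later RG work dealt with confined helium at and above $T_\lambda$ \cite{TD02} and with the superfluid--normal interface \cite{Ha11}. We know of no answer to the question of Ref.~\cite{Ku02}.

We find that, to the orders calculated, the answer is no. First, a positive extrapolation length moves the exponent in the wrong direction, and it would have to be several $\mu$m to halve the amplitude. Second, the loss of amplitude caused by a rough or inhomogeneous layer of thickness $a$ is bounded by a term proportional to $a/\xi$. Third, one BC does matter in the critical limit, namely the {\it thermal} one. It shifts the exponent and the amplitude in the observed direction, but by an amount which we can bound and which is too small for ordinary values of $R_K$.

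We use Model F \cite{HHS76},
\begin{equation}
\dot\psi=-2\Gamma\frac{\delta H}{\delta\psi^*}+ig\mu\psi,\qquad
\dot m=\nabla\cdot(\lambda\nabla\mu+g{\bf j}),
\label{eq:F}
\end{equation}
with the usual thermal noise. Here $m$ is the entropy density, $\mu=m/\chi+\gamma|\psi|^2$ is the temperature, ${\bf j}={\rm Im}\,\psi^*\nabla\psi$, and
\[
H=\int\left[\tfrac12r|\psi|^2+\tfrac12|\nabla\psi|^2+u_0|\psi|^4+\tfrac12\chi\mu^2\right].
\]
We measure $\mu$ from its bulk value. All extensive quantities are per unit area of the wall.

At leading order the noise is omitted. In a steady state the first of Eqs.~\ref{eq:F} then gives $\nabla\cdot{\bf j}=-g\mu|\psi|^2\,{\rm Re}\,\Gamma^{-1}$. To first order in the heat current $Q$ one obtains the familiar equation \cite{GS76,FD}
\begin{equation}
\nabla\cdot(\lambda\nabla\mu)=\sigma\mu,\qquad \sigma=g^2\eta^2\,{\rm Re}\,\Gamma^{-1},
\label{eq:mu}
\end{equation}
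where $\eta$ is the equilibrium profile of $|\psi|$. For a flat wall at $z=0$ with DBC, $\eta=\eta_\infty\tanh(z/2\xi)$ with $\xi^{-2}=-2r=8u_0\eta_\infty^2$. Then $\sigma$ equals
\begin{equation}
\sigma_D(z)=\frac{\lambda A}{4\xi^2}\tanh^2\frac{z}{2\xi},\qquad
A=\frac{f}{2u}\,\frac{({\rm Re}\,w)^2}{|w|^2}.
\label{eq:A}
\end{equation}
We set $\sigma_D=0$ for $z<0$. The couplings are $u=u_0\xi/4\pi$, $f=g^2\xi/(4\pi\lambda\,{\rm Re}\,\Gamma)$, and $w=\chi\Gamma/\lambda$. Equation~\ref{eq:mu} is equivalent to Thomson's principle
\begin{equation}
R=\min\Big[D_w+\int\frac{{\bf q}^2}{\lambda}+\int\frac{s^2}{\sigma}\Big],\qquad s=-\nabla\cdot{\bf q}.
\label{eq:Th}
\end{equation}
The diffusive current ${\bf q}$ has unit mean flux at the wall and vanishes far from it. The term $D_w$ is the dissipation in the solid and the contact, and depends only on the flux through the wall.

At this order $\xi\propto t^{-1/2}$, so that $K=\lambda\,\partial R/\partial\xi$. The RG then replaces $\lambda$ and $A$ by their running values. We denote the value of $K$ for DBC by $K_D$ and write $R_D=K_D\xi/\lambda$. Any other wall gives $C_0=K/K_D$. A fit of a power law with a free background measures the exponent $x_{\rm eff}=-d\ln|t\,dR/dt|/d\ln t$.

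All formulas below hold for any $A>0$. For numerical illustration we take $u=0.0362$ \cite{Do91} and the representative value $A=12$, which corresponds to $f=0.87$ and real $w$. Bulk data \cite{Mu03} give $\xi=43$~nm and $\xi/\lambda=0.0085$~cm$^2$K/W at $t=10^{-4}$. At $t=10^{-7}$ they give $4.5~\mu$m and $0.042$~cm$^2$K/W.

Consider first a flat wall with $\partial_z\psi=\psi/b$, where $b>0$ is the extrapolation length. The profile is $\eta_\infty\tanh y$, with $y=y_0+z/2\xi$ and $\sinh2y_0=b/\xi$. Let $\theta(y)$ be the decaying solution of $\theta''=A\tanh^2\!y\;\theta$. It is the Legendre function $P_n^{-k}(\tanh y)$, with $k^2=n(n+1)=A$ and $k,n>0$. Put
\[
\rho=-\theta/\theta',\qquad X=\sqrt A\,\rho\tanh y,
\]
so that $\rho'=X^2-1$. Then $R_b=2\xi\rho(y_0)/\lambda$. Since $dy_0/d\ln\xi=-\frac12\tanh2y_0$,
\begin{equation}
K=2\rho(y_0)+[1-X^2(y_0)]\tanh2y_0.
\label{eq:Robin}
\end{equation}
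For $b=0$ this is a ratio of Euler gamma functions,
\begin{equation}
K_D=\frac{\Gamma(\frac{k-n}2)\,\Gamma(\frac{k+n+1}2)}{\Gamma(\frac{k-n+1}2)\,\Gamma(\frac{k+n+2}2)},
\end{equation}
which equals $32\sqrt3/33=1.68$ for $A=12$. We now show that, at fixed $A$ and for every $0<b<\infty$,
\begin{equation}
x_{\rm eff}>x_b,\qquad
0<K_D-K\le\Big(\frac13+\frac{AK_D^2}{16}\Big)\frac{b^3}{\xi^3}.
\label{eq:cubic}
\end{equation}

The function $Z=X'/\tanh y=X/\sinh^2y-\sqrt A(1-X^2)$ obeys
\[
Z'=-\frac{2X\cosh y}{\sinh^3y}+\Big(\frac1{\sinh^2y}+2\sqrt A\,X\Big)Z\tanh y .
\]
If $Z\le0$ at some point, $Z$ would decrease from there on and $X$ would eventually become negative, which is impossible. Thus $X$ increases from 0 to its limit 1, and $\rho$ decreases. Equation~\ref{eq:Robin} now gives
\[
\frac{dK}{dy_0}=-2(1-X^2)\tanh^22y_0-2XX'\tanh2y_0<0 .
\]
Hence $K$ grows toward $K_D$ as $\xi$ grows, which means that $x_{\rm eff}>x_b$. Integration of $\rho'=X^2-1$ gives
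\[
K_D-K=2y_0-\tanh2y_0+X^2\tanh2y_0-2\int_0^{y_0}\!X^2dy .
\]
The upper bound follows from $2y_0-\tanh2y_0\le(2y_0)^3/3$, $X\le\sqrt A\,K_Dy_0/2$, and $2y_0\le b/\xi$.

For $A=12$, Eq.~\ref{eq:cubic} reads $1-C_0\le1.46\,(b/\xi)^3$. With $b=1$~nm this is below $2\times10^{-5}$ over the whole range of the data. To reach $C_0=0.535$ at $t=10^{-7}$ one needs $b>3~\mu$m. A negative $b$ removes the divergence altogether. In that case $\tanh$ is replaced by $\coth$, so that $\sigma\ge\lambda A/(z+|b|)^2$. Equation~\ref{eq:mu} with this lower bound has the solution $(z+|b|)^{-n}$, and Eq.~\ref{eq:Th} gives $R_b\le|b|/n\lambda$.

Real walls are neither flat nor uniform. Let the liquid lie above any laterally periodic surface of height between 0 and $a$. The period, the solid, and the local contact resistance are arbitrary. The local conductivity $\lambda({\bf x})$ may differ from $\lambda$ for $z<a$. We assume only that
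\begin{equation}
\sigma_D(z-a)\le\sigma({\bf x})\le\sigma_D(z),\quad
\lambda({\bf x})\ge\lambda\tanh^2\frac z{2\xi}.
\label{eq:hyp}
\end{equation}
The first condition holds for DBC on the rough surface with any depression of $T_\lambda$ inside the layer, because the two displaced $\tanh$ profiles are a subsolution and a supersolution of the equation for $\eta$ \cite{BO86}. The second allows a strong suppression of the conductivity near the wall. Let $R_f$ be the part of $R(\xi)$ that is dissipated in the liquid, and let $\epsilon=\sqrt A\,a/2\xi$. Then for all $\xi'<\xi$
\begin{equation}
R(\xi)-R(\xi')\ge K_D\frac{\xi-\xi'}{\lambda}-(\epsilon+\epsilon^2)R_f .
\label{eq:rough}
\end{equation}

To prove this, let $R^-$ be the resistance of the same wall with $\sigma$ replaced by $\sigma_D(z-a)$. By Eq.~\ref{eq:Th}, $R(\xi')\le R^-(\xi')$. In the modified problem no heat is converted below $z=a$. Above that plane the lateral average of ${\bf q}$ decouples from the other Fourier components. It carries unit flux at $z=a$ and contributes exactly $K_D\xi/\lambda$. The remainder cannot decrease with $\xi$, because $\sigma_D$ decreases pointwise. Thus $R^-(\xi)-R^-(\xi')\ge K_D(\xi-\xi')/\lambda$.

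It remains to compare $R^-(\xi)$ with $R(\xi)$. Take the minimizer for $R(\xi)$, and call the two integrals in Eq.~\ref{eq:Th} $D_q$ and $D_s$, so that $R_f=D_q+D_s$. Set $s=0$ in the solid and add to ${\bf q}$ the vertical current $\delta q=\int_{z-a}^zs\,dz'$. This moves every sink upward by $a$ and leaves the flux through the wall unchanged. The result is a trial current for $R^-$ whose conversion term is $\int s^2/\sigma_D\le D_s$. The Schwarz inequality gives $\delta q^2\le a\sigma_D(z)\int_{z-a}^z(s^2/\sigma)\,dz'$, and Eq.~\ref{eq:hyp} then gives $\int\delta q^2/\lambda({\bf x})\le\epsilon^2D_s$. Therefore
\[
R^-(\xi)-R(\xi)\le2\epsilon\sqrt{D_qD_s}+\epsilon^2D_s\le(\epsilon+\epsilon^2)R_f ,
\]
which completes the proof.

Averaged over a doubling of $\xi$, Eq.~\ref{eq:rough} says that $1-C_0\le2(\epsilon+\epsilon^2)R_f/R_D$. Take $a=0.1~\mu$m, which is five times the rms roughness of the most precise cell of Ref.~\cite{Ku02}. At $t=10^{-7}$ the loss is then at most $0.09\,R_f/R_D$. For $a=1$~nm the same bound holds for all $t\le10^{-4}$. A loss of 46\% would require the resistance of the liquid itself to be more than five times its value for DBC.

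We turn next to fluctuations, and classify the possible wall terms by the usual power counting about four dimensions \cite{Di86}. In the response functional, $\psi$ and its response field $\tilde\psi$ have dimensions 1 and 3, while $m$ and $\tilde m$ both have dimension 2. A wall term is marginal at dimension 5. It must contain a response field and be invariant under phase rotations. With DBC, $\psi$ and $\tilde\psi$ enter only through their normal derivatives. The lowest such terms, $\partial_z\tilde\psi^*\partial_z\psi$ and $\tilde m|\partial_z\psi|^2$, have dimension 6. Thus $b$, the surface kinetic coefficients of $\psi$, and any direct conversion of heat into counterflow at the wall are all irrelevant.

The remaining terms are at most quadratic in $m$ and $\tilde m$. Normal derivatives of these fields can be eliminated with the BC and the equations of motion, and detailed balance ties $\tilde m^2$ to $\tilde m\mu$. Apart from the temperature of the solid this leaves one coupling, $h(\tilde m\mu-\tilde m^2)$. It describes a thermal contact of conductance $h=1/R_K$. Heat conservation attaches a gradient to $\tilde m$ at every bulk vertex, so no counterterm contains an undifferentiated $\tilde m$. A counterterm $\mu\,\partial_z\tilde m$ is excluded because it would drive a current at uniform temperature. Hence $h$ is not renormalized, and to all orders in this expansion the scaling form is
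\begin{equation}
R_b=\frac\xi\lambda\,{\cal K}(Y),\qquad Y=\frac{\xi}{\lambda R_K}\propto t^{-x_b}.
\label{eq:scaling}
\end{equation}
The function ${\cal K}$ depends on the bulk couplings but on no other property of the wall. Since $Y$ diverges, $h$ is {\it relevant}. Fluctuations see an adiabatic wall far from $T_\lambda$ and an isothermal one close to it. A similar splitting of a surface universality class is known for a conserved order parameter \cite{DJ92}. At leading order $R_K$ is merely a series resistance, so the dependence on $Y$ must be sought at one loop.

We carry out that calculation for a flat wall and the symmetric model, in which $\gamma=0$ and $\Gamma$ is real (Model E). Let $\Lambda=-\lambda\nabla^2$, with the BC $\lambda\partial_z\mu=h\mu$ for lateral wave numbers $p\ne0$. For $p=0$ the flux $Q$ is prescribed, and the contact only adds $R_K$ in series. The phase and $\mu$ are held fixed on a distant plane. Write the stationary distribution as $e^{-H}[1+Q(\Phi_o+\Phi_e)]$, with $\Phi_o$ odd and $\Phi_e$ even in $m$. Let ${\cal S}$ and ${\cal A}$ be the dissipative (symmetric) and reversible (antisymmetric) parts of the generator. To first order in $Q$ the Fokker--Planck equation is
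\[
{\cal S}\Phi_o-{\cal A}\Phi_e=-\mu_w,\qquad {\cal S}\Phi_e={\cal A}\Phi_o,
\]
where $\mu_w$ is the integral of $\mu$ over the wall. It follows that $R_b=\langle\Phi_o\mu_w\rangle$ is the stationary value of
\begin{equation}
J=\big\langle2\Phi_o\mu_w+\Phi_o{\cal S}\Phi_o-\Phi_e{\cal S}\Phi_e-2\Phi_o{\cal A}\Phi_e\big\rangle ,
\end{equation}
with averages taken in equilibrium. Principles of this type are known for nonreversible Markov processes \cite{GL14}. Put $\psi=\eta+\psi_1+i\psi_2$ with $\eta=\langle\psi\rangle$. Integration by parts gives
\begin{align*}
-\langle\Phi{\cal S}\Phi\rangle&=\int\big\langle\Gamma(\delta_1\Phi)^2+\Gamma(\delta_2\Phi)^2+\delta_m\Phi\,\Lambda\,\delta_m\Phi\big\rangle,\\
\langle\Phi_o{\cal A}\Phi_e\rangle&=g\int\big\langle\delta_m\Phi_o\,\delta_\varphi\Phi_e-\delta_\varphi\Phi_o\,\delta_m\Phi_e\big\rangle .
\end{align*}
Here $\delta_1,\delta_2,\delta_m$ are the functional derivatives with respect to $\psi_1,\psi_2,m$, and $\delta_\varphi=(\eta+\psi_1)\delta_2-\psi_2\delta_1$.

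The Gaussian covariances of $\psi_1$ and $\psi_2$ are the inverses of $L_1=-\nabla^2+r+12u_0\eta^2$ and $L_2=-\nabla^2+r+4u_0\eta^2$. We denote their diagonal elements by $C_1(z)$ and $C_2(z)$. They shift the mean profile by $\delta\eta=-4u_0L_1^{-1}\eta(3C_1+C_2)$. Expand $\psi_1=\sum_i\alpha_ie_i$ in orthonormal modes, $L_1e_i=E_ie_i$. The response is odd under $(\psi_2,m)\to(-\psi_2,-m)$. Up to quadratic terms its general form is therefore
\[
\Phi_o=\int m\Big(\mu_0+\sum_i\alpha_iB_i\Big),\quad
\Phi_e=\int\psi_2\Big(\phi+\sum_i\alpha_iV_i\Big).
\]
Cubic terms have coefficients of one-loop order, and by stationarity they change $J$ only at two loops. Substitution gives $J=J_0+\sum_iJ_i/E_i$, where
\begin{align*}
J_0={}&2\mu_0(0)+\int dz\,(\Gamma\phi^2-2g\eta\mu_0\phi-\lambda\mu_0'^2),\\
J_i={}&\Gamma(V_i,[1+E_iL_2^{-1}]V_i)-2g(V_i,[1-E_iL_2^{-1}]v_i)\\
&-(B_i,\Lambda_iB_i)-2g(B_i,\phi e_i+\eta V_i).
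\end{align*}
Parentheses denote scalar products, $v_i=\mu_0e_i$, and $\Lambda_i=\Lambda+\chi\Gamma E_i$.

Variation of $J_0$ gives $\phi=g\eta\mu_0/\Gamma$ and shows that $\mu_0$ solves Eq.~\ref{eq:mu} with unit flux. Now put $V_i=(g/\Gamma)(W_i-v_i)$. Variation of $B_i$ gives $B_i=-(g^2/\Gamma)\Lambda_i^{-1}\eta W_i$, and then
\begin{align*}
\frac{\Gamma J_i}{g^2}&=(W_i,M_iW_i)-4(W_i,v_i)+(v_i,[3-E_iL_2^{-1}]v_i),\\
M_i&=1+E_iL_2^{-1}+(g^2/\Gamma)\,\eta\Lambda_i^{-1}\eta .
\end{align*}
Thus $W_i=2M_i^{-1}v_i$, and the complete one-loop result is
\begin{align}
R_b=\mu_0(0)+\frac{g^2}\Gamma\Big[&\int dz\,\mu_0^2\,(3C_1-C_2-2\eta\,\delta\eta)\nonumber\\
&-4\sum_i\frac{(v_i,M_i^{-1}v_i)}{E_i}\Big].
\label{eq:loop}
\end{align}
Here $\eta$ and $\mu_0$ are the leading-order profiles, and $b$, $h$, $w$, and $A$ are arbitrary. As a check, in four dimensions the logarithmic divergences of Eq.~\ref{eq:loop} renormalize $\lambda$ and $\Gamma$ with the known coefficients $f/2$ and $f/(1+w)$ \cite{HHS76}.

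To find the dependence on $h$, we eliminate $V_i$ first instead. What remains is a negative definite quadratic form in $B_i$ plus linear and constant terms. At each $p$ the contact enters only through the rank-one term $-hB_i(0)^2$. Consequently
\begin{equation}
R_b(h)=R_b(0)-\sum_i\frac{B_i(0)^2}{E_i}\,\frac h{1+hN_i}.
\label{eq:h}
\end{equation}
Here $B_i(0)$ is the wall value for $h=0$, and $N_i>0$ is the wall-to-wall element of the inverse of minus that form. We define
\[
c=R_D^{-2}\sum_iB_i(0)^2/E_i .
\]
For DBC, $c$ is strictly positive. Indeed, for modes $e_i\propto\sin p_zz$ with $p_z\sim p\gg1/\xi$ one has $W_i\to v_i$ and $\eta\propto z$. This gives $B_i(0)\propto p_z/[(1+w)E_i]^2\ne0$.

Equation~\ref{eq:h} shows that ${\cal K}(\infty)<{\cal K}(0)$, so that the isothermal and the adiabatic wall have different amplitudes. It also shows that $F(Y)=Y{\cal K}(Y)$ obeys $-2cK_D^2\le F''<0$. Equation~\ref{eq:scaling} gives $K=2x_bF'$ and $x_{\rm eff}=x_b(1+YF''/F')$. To one-loop order we therefore have
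\begin{equation}
1-2c\frac{R_D}{R_K}\le\frac{K(Y)}{K(0)}<1,\qquad
1-2c\frac{R_D}{R_K}\le\frac{x_{\rm eff}}{x_b}<1 .
\label{eq:shift}
\end{equation}
Both shifts have the sign found in the experiment. Their size is limited, for DBC and every $w$, by
\begin{equation}
c\le\frac{\pi uA\,(8+K_D)}{K_D^2\sqrt{(3+A)\big(7+\sqrt{24+8A}\big)}}.
\label{eq:c}
\end{equation}

To prove Eq.~\ref{eq:c} we use units with $2\xi=1$ and write $\tau=\tanh z$ and $\theta=\mu_0/R_D$. Then $\eta_\infty^{-2}=16\pi u$, $L_1=-\nabla^2-2+6\tau^2$, and $L_2=-\nabla^2-2+2\tau^2$. The lowest mode of $L_1$ is $\tau\sech z$, so that $E_i\ge p^2+3$. Let
\[
G=e^{-\kappa z}/\kappa,\quad \kappa^2=p^2+wE_i,\quad P_i=AM_i^{-1}\tau G .
\]
Since $G=\lambda\Lambda_i^{-1}\delta(z)$, we have $B_i(0)=-2R_D(\theta e_i,P_i)/\eta_\infty$. We apply the Schwarz inequality and sum over the modes at fixed $p$. This gives
\begin{equation}
c\le32u\,I\int_0^\infty\!p\,dp\;\sup_i\|P_i\|^2,\quad I=\int\theta^2\,{\cal G}\,dz .
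\label{eq:c1}
\end{equation}
Here ${\cal G}=\sech^4\!z\int_0^z\cosh^4\!z'\,dz'$ is the diagonal of $L_1^{-1}$ at $p=0$, where it is largest.

Differentiation shows that $\int_0^z\cosh^4\le\sinh z\cosh z+\frac14\sinh^2\!z\cosh^2\!z$. Hence ${\cal G}\le\tau\tau'+\tau^2/4$. Integration of $(\theta'^2-A\tau^2\theta^2)'=-2A\tau\tau'\theta^2$ gives $\int\tau\tau'\theta^2=2/(AK_D^2)$. Furthermore, $\int(\theta'^2+A\tau^2\theta^2)=2/K_D$, and $X<1$ then implies $\int\tau^2\theta^2\le1/(AK_D)$. Thus $I\le(8+K_D)/(4AK_D^2)$.

Next put $\beta=(P_i,A\tau G)=(P_i,M_iP_i)$. Applying the Schwarz inequality to the second and third terms of $M_i$, we obtain
\[
\beta\ge\|P_i\|^2+\beta^2\Big[\frac{E_i}{A^2(\tau G,L_2\tau G)}+\frac\kappa A\Big].
\]
Because $\tau$ is the zero mode of $L_2$ and $\kappa\ge p$,
\begin{align*}
(\tau G,L_2\tau G)&=\int\tau^2(G'^2+p^2G^2)\,dz\\
&\le2\int\tau^2e^{-2pz}dz\le\frac1{p(2p^2+1)} .
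\end{align*}
The last step is the Laplace transform of $(\tau^2)''=2-8\tau^2+6\tau^4\le2-2\tau^2$. Maximizing over $\beta$, we find
\[
\|P_i\|^2\le\frac{A^2}{4p\,[(p^2+3)(2p^2+1)+A]}.
\]
The integral in Eq.~\ref{eq:c1} is now elementary and yields Eq.~\ref{eq:c}.

For $A=12$ the bound is $c<0.29$, and $R_D\le0.071$~cm$^2$K/W over the range of the data. Even at $t=10^{-7}$, an exponent of 0.185 would then need $R_K<0.21$~cm$^2$K/W, and $C_0=0.535$ would need $R_K<0.09$~cm$^2$K/W. The backgrounds reported in Ref.~\cite{Ku02} are 1.07 and 1.61~cm$^2$K/W, although they include the resistance of the copper. If $R_K$ is at least 0.4~cm$^2$K/W, both shifts are at most about 2\% at $t=10^{-4}$ and 10\% at $t=10^{-7}$.

Finally we reconsider the view \cite{Ku02} that higher orders are unlikely to halve $K$. For $Y\to0$, Eqs.~\ref{eq:K} and \ref{eq:scaling} require $K=2x_b{\cal K}=0.46\,{\cal K}$. The leading order gives the {\it same} value $K_D$ for both amplitudes, because there $x_b=1/2$. A factor of two thus depends on whether one truncates the series for $R_b$ or that for its derivative. If the amplitude of FD is identified with $K_D$ \cite{norm}, the measured $C_0$ corresponds to ${\cal K}=1.15\,K_D$, a modest correction.

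Equation~\ref{eq:loop} displays this asymmetry in the limit $A\to0$, where $\mu_0$ varies slowly and $\eta$ may be taken as uniform. Let $\xi_m=(-2r)^{-1/2}$. After a cutoff term is absorbed into $T_\lambda$, the bracket in Eq.~\ref{eq:loop} equals $\int\mu_0^2\,dz$ times
\[
\int\!\frac{d^3k}{(2\pi)^3}\Big[\frac2{k^2+\xi_m^{-2}}+\frac4{2k^2+\xi_m^{-2}}\Big]=-\frac{2+\sqrt2}{4\pi\xi_m}.
\]
With $(g^2/\Gamma)\int\mu_0^2\,dz=\mu_0(0)/2\eta_\infty^2$, this gives $R_b\propto\sqrt{u_0}\,\xi_m[1-(2+\sqrt2)u_0\xi_m/\pi]$. The one-loop relations of the minimal scheme in three dimensions \cite{SD89} are $\xi_m=\xi(1-8u)$ and $u_0\xi/4\pi=u(1+40u)$. Using them in $R_b$ and in $\xi_m\,\partial R_b/\partial\xi_m$, we obtain
\begin{align}
{\cal K}/K_D&=1-4(\sqrt2-1)u=0.94,\nonumber\\
K/K_D&=1-4(2\sqrt2+1)u=0.45 .
\end{align}
In this limit the next order removes about half of $K$ and hardly changes ${\cal K}$.

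Helium is not in this limit, and we have not evaluated Eq.~\ref{eq:loop} at the physical value of $A$. Our one-loop results also omit $\gamma$ and ${\rm Im}\,\Gamma$, which vanish only slowly as $t\to0$, and the bounds do not control higher loops. Thus we have not derived the measured value of $C_0$. We have shown that, to the orders calculated, a microscopic change of the order-parameter BC cannot supply it, that the thermal contact can supply only a small part, and that the neglected terms can be of the required size. It would be valuable to evaluate Eq.~\ref{eq:loop} numerically, and to test Eq.~\ref{eq:scaling} with polished walls of very different $R_K$.

\begin{thebibliography}{99}
\bibitem{norm} We use the FD result in the form quoted in Ref.~\cite{Ku02} and have not recomputed their numerical $K$. A wall-independent normalization factor would change the number 1.15, but it cancels from the ratios bounded above.
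\end{thebibliography}

\end{document}
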